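\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\Tm}{T_{\mathrm{max}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[A Keller--Segel--Consumption System]{Global Boundedness and a Sharp Criterion for Pattern Formation in a Keller--Segel--Consumption System with Degenerate or Singular Motility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Neumann problem for the migration--consumption system $\partial_tu=\Delta(u\phi(v))$, $\partial_tv=\Delta v-uv$ is studied for large data in any space dimension. We prove that the classical solution is global whenever the motility $\phi$ has a limit in $[0,\infty]$ at the origin. For a class containing $\phi(s)=s^\alpha\log^\kappa(e+1/s)$ with all real $\alpha$ and $\kappa$, the solution is also uniformly-in-time bounded and $u$ converges uniformly. Within this class, the limit is constant for all initial data if and only if $\int_0^1\phi(s)\,\rd s/s=\infty$. The proof combines a comparison argument based on two auxiliary functions with an entropy estimate for $\log v$.
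\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the initial-boundary value problem
\begin{subequations}\label{ks}
\begin{align}
&\partial_tu=\Delta\big(u\phi(v)\big), &&(t,x)\in(0,\infty)\times\Omega,\label{ks1}\\
&\partial_tv=\Delta v-uv, &&(t,x)\in(0,\infty)\times\Omega,\label{ks2}\\
&\nabla u\cdot\mathbf n=\nabla v\cdot\mathbf n=0, &&(t,x)\in(0,\infty)\times\partial\Omega,\\
&(u,v)(0)=(u^{in},v^{in}), &&x\in\Omega,
\end{align}
\end{subequations}
in a smooth, bounded and connected domain $\Omega\subset\mathbb R^N$, $N\ge1$, with outer normal $\mathbf n$. Cells of density $u$ consume a nutrient of concentration $v$, and they move at a rate $\phi(v)$ set by its local value. Equation \eqref{ks1} is the local sensing case of the Keller--Segel model \cite{KS}. Since the nutrient runs out, the dynamics depends on the behavior of $\phi$ at the origin. A motility that vanishes there describes cells that stop when starved, and a singular one describes cells that flee depleted regions. The prototype is $\phi(s)=s^\alpha$, $\alpha\in\mathbb R$.

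When the signal is produced, that is, when \eqref{ks2} is replaced by $\partial_tv=\Delta v-v+u$ as in \cite{Fu}, a large-data theory is available in all dimensions. It rests on the comparison method of Fujie and Jiang \cite{FJ1,FJ2}, which was later extended to non-monotone motilities \cite{XJ1}, to asymptotically large ones \cite{JL}, and to systems with source terms \cite{XJ2,SJ}.

\medskip
Less is known about \eqref{ks}. Suppose first that $\phi$ is smooth and positive on $[0,\infty)$. Bounded classical solutions exist for small $v^{in}$ \cite{LZ}, and for large data if $N\le2$ \cite{LW2}. For $N\ge3$, weak solutions exist and become spatially homogeneous in the long run \cite{LW1,LW2,La1}.

In the degenerate case $\phi(0)=0<\phi'(0)$ with $N\le2$, Winkler \cite{W1} constructed global classical solutions and discovered that their limit can be nonconstant. For other rates of degeneracy and in higher dimensions, weak or generalized solutions were obtained in \cite{W2,W3,W4}. Lauren\c cot \cite{La2} proved convergence of weak solutions, with a condition for a nonconstant limit, for $\phi\in C^1([0,\infty))$ vanishing at zero. For singular motilities, Tao and Winkler \cite{TW} constructed generalized solutions in all dimensions.

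The closest results on strong solutions for $N\ge3$ concern the triangular Shigesada--Kawasaki--Teramoto system, whose motility is bounded above and below. Bouton, Desvillettes and Dietert \cite{BDD} proved global existence for it when $N\le4$; see also \cite{Be}. To our knowledge, three questions on \eqref{ks} with large data have remained open. Can blowup occur when $N\ge3$, or for singular motilities when $N=2$? Does $u$ stay bounded while $\phi(v)$ tends to zero or to infinity? Which motilities preserve spatial patterns?

\medskip
We answer these questions in every dimension, for all power laws and their logarithmic corrections. Throughout, $\|\cdot\|_p$ is the norm of $L^p(\Omega)$, and we assume that
\begin{equation}\label{ini}
\begin{gathered}
u^{in},v^{in}\in W^{1,\infty}(\Omega),\qquad u^{in}\ge0,\quad u^{in}\not\equiv0,\qquad v^{in}>0\ \text{ in }\bar\Omega,\\
\phi\in C^3((0,\infty)),\qquad\phi>0 .
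\end{gathered}
\end{equation}
For global existence we only need
\begin{equation}\label{A0}
\limsup_{s\to0}\phi(s)<\infty\qquad\text{or}\qquad\liminf_{s\to0}\phi(s)>1 .
\end{equation}
This holds as soon as $\phi$ has a limit in $[0,\infty]$ at the origin, and in particular for every monotone $\phi$.

\begin{theorem}\label{Th1}
Let $N\ge1$ and assume \eqref{ini} and \eqref{A0}. Then \eqref{ks} has a unique global classical solution with $u\ge0$ and $v>0$, in the class
\[
u,v\in C\big([0,\infty);W^{1,N+1}(\Omega)\big)\cap C^{1,2}\big((0,\infty)\times\bar\Omega\big).
\]
\end{theorem}

For the large time behavior we assume that, for some $\alpha\in\mathbb R$,
\begin{equation}\label{A1}
\frac{s\phi'(s)}{\phi(s)}=\alpha+O\Big(\frac1{|\log s|}\Big)\qquad\text{as }s\to0,
\end{equation}
and that
\begin{equation}\label{A2}
\phi\ \text{ is monotone near $0$, or has a finite positive limit at $0$.}
\end{equation}
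Note that \eqref{A2} implies \eqref{A0}, and that it follows from \eqref{A1} if $\alpha\ne0$. Examples are $s^\alpha\log^\kappa(e+1/s)$ with $\alpha,\kappa\in\mathbb R$, and $s^\alpha\psi(s)$ with a positive $\psi\in C^3([0,\infty))$.

\begin{theorem}\label{Th2}
Let $N\ge1$ and assume \eqref{ini}, \eqref{A1} and \eqref{A2}. There are $c,C>0$ such that, for all $t\ge0$,
\[
\|u(t)\|_\infty\le C,\qquad\max_{\bar\Omega}v(t)\le C\min_{\bar\Omega}v(t),\qquad\|v(t)\|_\infty\le Ce^{-ct},
\]
and $u(t)$ converges in $C(\bar\Omega)$ to a function $u_\infty$ as $t\to\infty$. Set
\[
I_\phi=\int_0^1\frac{\phi(s)}s\,\rd s .
\]
\begin{enumerate}
\item[(i)] If $I_\phi=\infty$, then $u_\infty$ is constant and equals the mean value of $u^{in}$.
\item[(ii)] If $I_\phi<\infty$, then for each nonconstant $u^{in}$ there is $\delta=\delta(u^{in},\Omega,\phi)>0$ such that $u_\infty$ is nonconstant whenever $\|v^{in}\|_\infty\le\delta$.
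\end{enumerate}
\end{theorem}

\begin{remark}
For $\phi(s)=s^\alpha$, patterns can persist exactly when $\alpha>0$. However, degeneracy alone is not enough: for $\phi(s)=\log^{-\kappa}(e+1/s)$, they can persist exactly when $\kappa>1$. This threshold appears to be new even for $N=1$.
\end{remark}

\begin{remark}
Two cases are not settled here. We do not treat motilities that oscillate so strongly at the origin that \eqref{A0} fails. For motilities such as $e^{\pm1/s}$, we obtain global classical solutions but no time-independent bound for $u$.
\end{remark}

The main difficulty is to bound the ratio $\max\phi(v(t))/\min\phi(v(t))$ uniformly in time. To explain our approach, we recall the argument of Xiao and Jiang \cite{XJ2} for signal production. Applying $(I-\Delta)^{-1}$ to the equation for $u$ gives a pointwise identity for $w=(I-\Delta)^{-1}u$, as in \cite{FJ1,FJ2}. A second auxiliary function $h$, which solves a heat equation, yields a one-sided bound $v\le w+\tau h+C$. An entropy inequality then closes the estimate.

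\medskip
We apply this scheme to $z=\log(\|v^{in}\|_\infty/v)$, which the cells produce at rate $u$. Unlike the signal in \cite{XJ2}, $z$ is unbounded in time, so we compare it with its moving minimum $\ell(t)$. An entropy argument going back to Nash \cite{Na} shows that $z-\ell$ is bounded in $L^1(\Omega)$, and this gives $z\le\ell+h+C$ for a suitable $h$. The key identity for the potential $w$ of $u$ contains the non-local term $\int_\Omega u\phi(v)\,\rd x$. The central new estimate, Lemma \ref{lemX}, bounds the time integral of this term by a function of $\ell(t)$ alone, for an arbitrary motility.

For bounded $\phi$ we then estimate $h$ by $w$ through a faster heat flow, a device also used in \cite{HR}. For singular $\phi$ we compare $z$ with the time integral of $u\phi(v)$, in the spirit of \cite{JL}. That time integral also plays a role in \cite{La2,BDD}. Once the motility ratio is bounded, a change of time makes \eqref{ks1} uniformly parabolic, and $I_\phi$ is finite exactly when the new time interval has finite length.

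\medskip
Section 2 collects preliminary results. The motility ratio is bounded in Section 3. In Section 4 we bound $u$ and prove Theorem \ref{Th1}, and Section 5 completes the proof of Theorem \ref{Th2}.

\section{Preliminaries}
The scaling $(t,x,u)\mapsto(\lambda^2t,\lambda x,\lambda^{-2}u)$ leaves \eqref{ks} invariant, so we assume that $|\Omega|=1$. We write
\[
\bar f=\int_\Omega f\,\rd x,\qquad m=\|u^{in}\|_1,\qquad V(t)=\|v(t)\|_\infty,\qquad V_0=V(0).
\]
Unless stated otherwise, $c$ and $C$ are positive constants that may depend on $\Omega$, $\phi$ and the initial data, but not on time.

\begin{proposition}\label{local}
Assume \eqref{ini}. Then \eqref{ks} has a unique classical solution, with $u\ge0$, $v>0$ and the regularity stated in Theorem \ref{Th1}, on a maximal interval $[0,\Tm)$. If $\Tm<\infty$, then $u$ is unbounded. Moreover, $\bar u(t)=m$, the function $V$ is non-increasing, and
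\begin{equation}\label{cons}
\int_{t_0}^{t_1}\!\!\int_\Omega uv\,\rd x\rd t\le V(t_0),\qquad0\le t_0\le t_1<\Tm .
\end{equation}
\end{proposition}
\begin{proof}
The system is triangular and normally parabolic for $v>0$. By Amann's theory \cite[Sections 14--15]{Am}, the solution continues as long as $u$ is bounded and $v$ stays in a compact subset of $(0,\infty)$. If $u\le K$, then $e^{-Kt}\min v^{in}\le v\le V_0$, so only the first condition can fail. The other statements follow from the maximum principle and from integration over $\Omega$.
\end{proof}

Let $S(\tau)$ be the Neumann heat semigroup on $\Omega$, with kernel $p_\tau(x,y)$.

\begin{lemma}\label{heat}
The following hold, with constants depending only on $\Omega$ and $\theta\in(0,1)$.
\begin{enumerate}
\item[(i)] $0<p_\tau(x,y)\le C(1+\tau^{-N/2})e^{-c|x-y|^2/\tau}$ for $\tau>0$. For $\tau\ge1$, we have $p_\tau\ge c$ and $|p_\tau-1|+|\partial_\tau p_\tau|\le Ce^{-c\tau}$.
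\item[(ii)] For $0<\tau\le1$, we have $\|S(\tau)f\|_{C^\theta}\le C\|f\|_{W^{1,\infty}}$ and
\[
\tau^{\theta/2}\|S(\tau)f\|_{C^\theta}+\tau^{1/2}\|\nabla S(\tau)f\|_\infty\le C\|f\|_\infty .
\]
\item[(iii)] There is $\nu>0$ such that $\tau\mapsto\tau^\nu p_\tau(x,y)$ is non-decreasing on $(0,\infty)$ for all $x,y\in\bar\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i) and (ii) are classical \cite{Da,Lu}. For (iii) we use the Li--Yau inequality \cite{LY} in the form valid for non-convex boundaries \cite{Wa}: there are $A,C>0$ such that every positive solution $f$ of the Neumann heat equation satisfies
\[
|\nabla\log f|^2-A\,\partial_\tau\log f\le C(1+1/\tau).
\]
This gives $\tau\partial_\tau p_\tau\ge-\nu p_\tau$ for $\tau\le1$. For $\tau\ge1$, the same bound with a larger $\nu$ follows from (i).
\end{proof}

Since $v(t+1)\le S(1)v(t)$, there is $C_0\ge1$, depending only on $\Omega$, such that
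\begin{equation}\label{smooth}
V(t+1)\le C_0\,\bar v(t),\qquad0\le t<\Tm-1 .
\end{equation}
Finally, we set
\[
z=\log\frac{V_0}v\ge0,\qquad\ell(t)=\min_{\bar\Omega}z(t)=\log\frac{V_0}{V(t)},\qquad\gamma(\xi)=\phi(V_0e^{-\xi}).
\]
The function $\ell$ is continuous and non-decreasing, with $\ell(0)=0$. The system becomes
\begin{equation}\label{zeq}
\partial_tu=\Delta\big(u\gamma(z)\big),\qquad\partial_tz=\Delta z-|\nabla z|^2+u,
\end{equation}
and \eqref{A1} reads
\begin{equation}\label{A1g}
\Big|\frac{\gamma'(\xi)}{\gamma(\xi)}+\alpha\Big|\le\frac C{1+\xi},\qquad\xi\ge0 .
\end{equation}

\section{Uniform-in-time control of the motility ratio}
Let $\mK f=\int_0^\infty(S(\tau)f-\bar f)\,\rd\tau$. This is the solution with mean zero of the Neumann problem $-\Delta\psi=f-\bar f$. By Lemma \ref{heat}(i), there is $c_0=c_0(\Omega)>0$ such that $\mK f\ge-c_0\bar f$ whenever $f\ge0$. We define
\[
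w=\mK u+c_0m,\qquad U(t)=\int_0^tu\gamma(z)\,\rd s,\qquad X(t)=1+\|w^{in}\|_\infty+\bar U(t),
\]
where $w^{in}=w(0)$. Thus $w\ge0$, $\bar w=c_0m$ and $-\Delta w=u-m$.

\begin{lemma}\label{key}
In $(0,\Tm)\times\Omega$ we have the key identity
\begin{equation}\label{kid}
\partial_tw+u\gamma(z)=\int_\Omega u\gamma(z)\,\rd x=X'(t).
\end{equation}
Consequently, $U$ satisfies the Neumann boundary condition, and
\begin{equation}\label{wU}
w+U=w^{in}+\bar U\le X-1,\qquad\Delta U=u-u^{in}.
\end{equation}
\end{lemma}
\begin{proof}
Apply $\mK$ to the first equation in \eqref{zeq}, and then integrate in time.
\end{proof}

The next two lemmas hold for every motility. The first is the entropy estimate.

\begin{lemma}\label{entropy}
There is $C_1>0$ such that, for $0\le s\le t<\Tm$,
\[
\|z(t)-\ell(t)\|_1\le C_1,\qquad\ell(t)\le\ell(s)+C_1+m(t-s).
\]
\end{lemma}
\begin{proof}
Let $D=\bar z-\ell=\|z-\ell\|_1$. Integrating \eqref{zeq} gives
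\begin{equation}\label{Dbal}
D(t)-D(s)=m(t-s)-\int_s^t\|\nabla z\|_2^2\,\rd r-\big(\ell(t)-\ell(s)\big)\le m(t-s).
\end{equation}
We claim that there is $K>0$ such that $D(s+2)\le\max\{D(s),K\}$ whenever $s+2<\Tm$. If $\ell(s+2)-\ell(s)\ge2m$, this follows from \eqref{Dbal}. Otherwise, \eqref{smooth} yields for $r\in[s,s+1]$ that
\[
C_0\bar v(r)\ge V(s+2)\ge e^{-2m}V(s)\ge e^{-2m}V(r).
\]
With $\eta=e^{-2m}/(2C_0)$, the set $\{v(r)\ge\eta V(r)\}$ therefore has measure at least $\eta$. On this set, $z(r)\le\ell(r)+|\log\eta|$. By Poincar\'e's inequality and \eqref{Dbal},
\[
C\|\nabla z(r)\|_2^2\ge\|z(r)-\bar z(r)\|_2^2\ge\eta\big(D(r)-|\log\eta|\big)_+^2\ge\eta\big(D(s+2)-2m-|\log\eta|\big)_+^2 .
\]
If $D(s+2)\ge K$ with $K$ large, it follows that $\int_s^{s+1}\|\nabla z\|_2^2\,\rd r\ge2m$. Then \eqref{Dbal} gives $D(s+2)\le D(s)$, and the claim is proved.

Since $D(t)\le D(0)+2m$ for $t\le2$, the first estimate follows by induction. The second follows from $\ell(t)\le\bar z(t)\le\bar z(s)+m(t-s)$.
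\end{proof}

We now bound the non-local term in \eqref{kid}. By \eqref{wU}, $U$ is close to its mean on most of $\Omega$. Hence $\bar U$ can grow only if cells also visit the region where $v$ is large, and there they consume the nutrient.

\begin{lemma}\label{lemX}
Let $C_2=4C_1+2$. There is $C>0$ such that
\[
X(t)\le C\sum_{j=0}^{\lfloor\ell(t)\rfloor}\Big(1+\max_{[0,\,j+C_2]}\gamma\Big),\qquad0\le t<\Tm .
\]
\end{lemma}
\begin{proof}
Let $t_0\le t_1$ satisfy $\ell(t_1)\le\ell(t_0)+1$, and set
\[
B=\bar U(t_1)-\bar U(t_0),\qquad\gamma_0=\max_{[0,\,\ell(t_0)+C_2]}\gamma .
\]
It suffices to show that $B\le C(1+\gamma_0)$. Indeed, the lemma then follows by cutting $[0,t]$ at the first times at which $\ell$ takes the values $1,2,\dots$

Put $k=\frac12e^{-1-4C_1}V(t_0)$, $g(s)=(s-k)_+^3$ and $\tilde U=U-U(t_0)$. For $t\ge t_0$ we have $\tilde U\ge0$ and $\Delta\tilde U=u-u(t_0)\le u$. Since $g$ is convex and non-decreasing, $\partial_tg(v)\le\Delta g(v)$. Moreover, $g(v)\le V(t_0)^2v$, and $\gamma(z)\le\gamma_0$ wherever $g(v)\neq0$. Therefore
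\begin{align*}
\frac{\rd}{\rd t}\int_\Omega\tilde Ug(v)\,\rd x&\le\int_\Omega u\gamma(z)g(v)\,\rd x+\int_\Omega g(v)\Delta\tilde U\,\rd x\\
&\le(1+\gamma_0)V(t_0)^2\int_\Omega uv\,\rd x ,
\end{align*}
and \eqref{cons} gives
\begin{equation}\label{Ug}
\int_\Omega\tilde U(t_1)g(v(t_1))\,\rd x\le(1+\gamma_0)V(t_0)^3 .
\end{equation}
By Lemma \ref{entropy} and Markov's inequality, the set
\[
G=\{z(t_1)\le\ell(t_1)+4C_1\}\cap\{w(t_1)\le4c_0m\}
\]
has measure at least $1/2$. On $G$ we have $v(t_1)\ge2k$ and, by \eqref{wU},
\[
\tilde U(t_1)=B-w(t_1)+w(t_0)\ge B-4c_0m .
\]
Thus \eqref{Ug} yields $\frac12k^3(B-4c_0m)\le(1+\gamma_0)V(t_0)^3$. Since $k/V(t_0)$ is a fixed constant, the proof is complete.
\end{proof}

Our second auxiliary function is
\[
h(t)=\int_{t_0}^tS(t-s)u(s)\,\rd s,\qquad t_0=(t-1)_+ .
\]
It is the value at time $t$ of the solution of the heat equation with source $u$ that vanishes at time $t_0$.

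\begin{lemma}\label{com1}
In $[0,\Tm)\times\bar\Omega$ we have
\begin{equation}\label{zh}
z\le\ell+h+C .
\end{equation}
If $\gamma$ is bounded, then also $h\le C(1+w)$, and hence $z\le\ell+CX$.
\end{lemma}
\begin{proof}
By \eqref{zeq} and the comparison principle, $z(t)\le S(t-t_0)z(t_0)+h(t)$. If $t<1$, the first term is at most $\|z(0)\|_\infty$. If $t\ge1$, Lemma \ref{entropy} gives
\[
S(1)z(t_0)\le\ell(t_0)+C\|z(t_0)-\ell(t_0)\|_1\le\ell(t)+C .
\]
This proves \eqref{zh}.

Now let $\gamma$ be bounded and $d=\max\{1,2\sup\gamma\}$. By \eqref{kid},
\[
\partial_tw-d\Delta w=X'+\big(d-\gamma(z)\big)u-dm\ge\frac d2u-dm .
\]
Since $w(t_0)\ge0$, Duhamel's formula yields
\[
\frac d2\int_{t_0}^tS\big(d(t-s)\big)u(s)\,\rd s\le w(t)+dm .
\]
By Lemma \ref{heat}(iii), $S(\tau)u\le d^\nu S(d\tau)u$, so $h\le C(1+w)$. The last assertion follows from \eqref{wU}.
\end{proof}

For large motilities we use a different comparison.

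\begin{lemma}\label{com2}
Let $F\in C^2([0,\infty))$ be non-decreasing. Suppose that $F'\le\gamma-1$ and $F''\ge0$ on $[\xi_1,\infty)$ for some $\xi_1\ge0$. Then $F(z)\le U+C$ in $[0,\Tm)\times\bar\Omega$.
\end{lemma}
\begin{proof}
Let $K=\max\{F(\xi_1),F(\|z(0)\|_\infty)\}$ and $y=F(z)-U-K$, so that $y(0)\le0$. Where $y>0$ we have $z>\xi_1$, and there \eqref{zeq} and \eqref{wU} give
\[
\partial_ty-\Delta y=\big(F'(z)-\gamma(z)+1\big)u-\big(F''(z)+F'(z)\big)|\nabla z|^2-u^{in}\le0 .
\]
Since $y$ satisfies the Neumann condition, testing with $y_+$ shows that $y\le0$.
\end{proof}

If $I_\phi<\infty$, we can bound $X$ itself.

\begin{lemma}\label{dini}
Suppose that $\phi^*(s)=\sup_{(0,s]}\phi$ is finite. There is $C_3>0$, depending only on $\Omega$ and $m$, such that
\[
\log\frac{X(t)}{X(0)}\le\int_0^{C_3V_0}\frac{\phi^*(s)}s\,\rd s,\qquad0\le t<\Tm .
\]
\end{lemma}
\begin{proof}
By \eqref{wU}, the function $\psi=X-w$ satisfies $1\le\psi\le X$, and
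\[
-\Delta\psi+u\psi=m+u(\psi-1)\ge m .
\]
We multiply by $v^2/\psi$ and use Picone's inequality $\nabla\psi\cdot\nabla(v^2/\psi)\le|\nabla v|^2$. This gives
\[
-\frac12\frac{\rd}{\rd t}\|v\|_2^2=\int_\Omega\big(|\nabla v|^2+uv^2\big)\,\rd x\ge\frac mX\|v\|_2^2 .
\]
Hence
\[
\|v(t)\|_2\le E(t):=V_0\exp\Big(-m\int_0^t\frac{\rd s}{X(s)}\Big).
\]
Since $X\ge1$, we have $E((t-1)_+)\le e^mE(t)$. Together with \eqref{smooth}, this shows that $V\le C_3E$ with $C_3=C_0e^m$. Thus
\[
\frac{X'}X\le\frac mX\,\phi^*(V)\le-\frac{E'}E\,\phi^*(C_3E),
\]
and an integration completes the proof.
\end{proof}

\begin{proposition}\label{ratio}
Suppose that either \eqref{A0} holds and $\Tm<\infty$, or \eqref{A1} and \eqref{A2} hold. Then there is $H\ge1$ such that, for all $t\in[0,\Tm)$,
\begin{equation}\label{H}
\max_{\bar\Omega}\gamma(z(t))\le H\min_{\bar\Omega}\gamma(z(t)),\qquad|\gamma'(z(t))|\le H\gamma(z(t))\ \text{ in }\bar\Omega .
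\end{equation}
\end{proposition}
\begin{proof}
Assume first \eqref{A0} and $\Tm<\infty$. Then $\ell$ is bounded by Lemma \ref{entropy}, so $X$ and $U$ are bounded by Lemma \ref{lemX} and \eqref{wU}. If $\gamma$ is bounded, then $z$ is bounded by Lemma \ref{com1}. Otherwise there is $\eta>0$ such that $\gamma\ge1+\eta$ for large arguments, and $z$ is bounded by Lemma \ref{com2} with $F(\xi)=\eta\xi$. In both cases \eqref{H} follows.

Now assume \eqref{A1} and \eqref{A2}. The second part of \eqref{H} is contained in \eqref{A1g}. By integrating \eqref{A1g} from $\ell$ to $z$, we obtain the first part from either of the estimates
\begin{equation}\label{alt}
z\le\ell+C,\qquad\text{or}\qquad z\le C(1+\ell)\ \text{ with }\alpha=0 .
\end{equation}
We distinguish three cases.

\emph{Case 1: $I_\phi<\infty$.} By \eqref{A2}, $\phi$ tends to zero at the origin and is non-decreasing near it. So $\phi^*=\phi$ near the origin, and $X$ is bounded by Lemma \ref{dini}. Lemma \ref{com1} gives $z\le\ell+C$.

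\emph{Case 2: $I_\phi=\infty$ and $\gamma$ is bounded.} Then $\alpha=0$, because $\alpha>0$ implies $I_\phi<\infty$, and $\alpha<0$ implies that $\gamma$ is unbounded. Lemma \ref{lemX} gives $X\le C(1+\ell)$, and Lemma \ref{com1} gives $z\le C(1+\ell)$.

\emph{Case 3: $\gamma$ is unbounded.} Then $\alpha\le0$, and $\gamma$ is non-decreasing and at least $2$ for large arguments. In particular, $c\le\gamma(\xi)\le C\gamma(\xi')$ for $0\le\xi\le\xi'$. Lemma \ref{com2} applies with $F(\xi)=\frac12\int_0^\xi\gamma$. Together with Lemma \ref{lemX} and \eqref{A1g}, it yields
\[
(z-\ell)\gamma(\ell)\le CF(z)\le CX\le C\sum_{j=0}^{\lfloor\ell\rfloor}\gamma(j).
\]
The last sum is at most $C(1+\ell)\gamma(\ell)$. If $\alpha<0$, then $\gamma(j)\le Ce^{\alpha(\ell-j)/2}\gamma(\ell)$ for $j\le\ell$ by \eqref{A1g}, and the sum is at most $C\gamma(\ell)$. So \eqref{alt} holds in this case too.
\end{proof}

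\section{Uniform-in-time boundedness of $u$}
In this section we assume \eqref{H}, and constants may depend on $H$. We introduce
\[
\sigma(t)=\int_0^t\gamma(\ell(s))\,\rd s,\qquad a=\frac{\gamma(z)}{\gamma(\ell)},
\]
and use the same letters for the unknowns as functions of $\sigma$. Then
\begin{equation}\label{seq}
\partial_\sigma u=\Delta(au),\qquad H^{-1}\le a\le H .
\end{equation}
Since the range of $z(t)$ is an interval, \eqref{H} also gives
\begin{equation}\label{aLip}
|a(t,x)-a(t,y)|\le H^2|z(t,x)-z(t,y)| .
\end{equation}

The first step is an estimate of Morrey type. It amounts to H\"older continuity of $w$, for which see \cite{KrS,BDD}. We give a direct proof.

\begin{lemma}\label{morrey}
Let $\theta=\frac12(2H^2)^{-\nu}$. Then
\[
\|S(r)u(t)\|_\infty\le Cr^{\theta-1},\qquad0<r\le1,\quad0\le t<\Tm .
\]
\end{lemma}
\begin{proof}
Fix $x\in\bar\Omega$ and set
\[
P(\rho,y)=\rho^{-\theta}\int_{\rho/H}^{2H\rho}p_\tau(x,y)\,\rd\tau,\qquad\rho>0 .
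\]
By Lemma \ref{heat}(iii), $p_\tau\le(2H^2)^\nu p_{2H\rho}$ on the range of integration. Hence, for every $b\in[H^{-1},H]$,
\begin{align*}
\rho^\theta(\partial_\rho P-b\Delta_yP)&=(2H-b)p_{2H\rho}+(b-H^{-1})p_{\rho/H}-\frac\theta\rho\int_{\rho/H}^{2H\rho}p_\tau\,\rd\tau\\
&\ge\big(H-2H\theta(2H^2)^\nu\big)p_{2H\rho}=0 .
\end{align*}
Let $\sigma_1=\sigma(t)$ and $\sigma_0=(\sigma_1-1)_+$. By \eqref{seq} and the last inequality with $b=a(\sigma,y)$, the function
\[
J(\sigma)=\int_\Omega P(r+\sigma_1-\sigma,y)\,u(\sigma,y)\,\rd y
\]
is non-increasing on $[\sigma_0,\sigma_1]$. If $\sigma_0=0$, then $J(\sigma_0)\le4H\|u^{in}\|_\infty$. Otherwise $r+\sigma_1-\sigma_0\in[1,2]$, and $J(\sigma_0)\le Cm$ by Lemma \ref{heat}(i). On the other hand, Lemma \ref{heat}(iii) gives
\[
P(r,\cdot)\ge r^{-\theta}\int_r^{2r}p_\tau(x,\cdot)\,\rd\tau\ge2^{-\nu}r^{1-\theta}p_r(x,\cdot).
\]
Thus $2^{-\nu}r^{1-\theta}[S(r)u(t)](x)\le J(\sigma_1)\le C$.
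\end{proof}

\begin{lemma}\label{holder}
For $0\le t<\Tm$ and $t_0=(t-1)_+$,
\begin{equation}\label{harnack}
V(t_0)\le C\min_{\bar\Omega}v(t),\qquad\|a(t)\|_{C^\theta}\le C .
\end{equation}
\end{lemma}
\begin{proof}
Lemma \ref{morrey} shows that $h\le C$. By \eqref{zh} and Lemma \ref{entropy}, $z(t)\le\ell(t_0)+C$, which is the first estimate. Next, we write
\begin{equation}\label{duh}
v(t)=S(t-t_0)v(t_0)-\int_{t_0}^tS(t-s)[uv](s)\,\rd s .
\end{equation}
For $s\in[t_0,t)$ and $r=t-s$, Lemmas \ref{heat}(ii) and \ref{morrey} give
\[
\|S(r)[uv](s)\|_{C^\theta}\le Cr^{-\theta/2}V(t_0)\|S(r/2)u(s)\|_\infty\le CV(t_0)\,r^{\theta/2-1}.
\]
The first term in \eqref{duh} is bounded in $C^\theta(\bar\Omega)$ by $CV(t_0)$ as well; for $t<1$ we use here that $v^{in}\in W^{1,\infty}(\Omega)$. Hence $\|v(t)\|_{C^\theta}\le CV(t_0)\le C\min v(t)$. So the H\"older seminorm of $z(t)$ is bounded, and \eqref{aLip} completes the proof.
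\end{proof}

We now freeze the coefficient $a$ in space. This requires no regularity of $a$ in $\sigma$, which matters when $\gamma(\ell)\to0$.

\begin{proposition}\label{ubound}
We have $\sup_{0\le t<\Tm}\|u(t)\|_\infty<\infty$.
\end{proposition}
\begin{proof}
Fix $T<\Tm$ and let $\Lambda=\sup_{[0,T]}\|u\|_\infty$. Take $x\in\bar\Omega$, $\sigma_1\in(0,\sigma(T)]$ and $r\in(0,1]$. For $\sigma_0:=(\sigma_1-r)_+\le\sigma<\sigma_1$, set
\[
\tau(\sigma)=\int_\sigma^{\sigma_1}a(s,x)\,\rd s,\qquad J(\sigma)=\int_\Omega p_{\tau(\sigma)}(x,y)\,u(\sigma,y)\,\rd y .
\]
Then $J(\sigma)\to u(\sigma_1,x)$ as $\sigma\to\sigma_1$. Considering the cases $\sigma_0=0$ and $\sigma_0>0$ separately, we find $J(\sigma_0)\le\|u^{in}\|_\infty+Cr^{-N/2}$. By \eqref{seq},
\[
J'(\sigma)=\int_\Omega(\partial_\tau p)_{\tau(\sigma)}(x,y)\,\big(a(\sigma,y)-a(\sigma,x)\big)\,u(\sigma,y)\,\rd y .
\]
Let $M(\tau)=\int_\Omega p_\tau(x,y)|x-y|^\theta\,\rd y$. Lemma \ref{heat}(i) gives $M(\tau)\le C\tau^{\theta/2}$, and Lemma \ref{heat}(iii) gives $|\partial_\tau p_\tau|\le\partial_\tau p_\tau+2\nu p_\tau/\tau$. Using \eqref{harnack} and $|\tau'(\sigma)|\ge H^{-1}$, we obtain
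\[
\int_{\sigma_0}^{\sigma_1}|J'|\,\rd\sigma\le C\Lambda\int_0^{Hr}\Big(M'(\tau)+\frac{2\nu}\tau M(\tau)\Big)\rd\tau\le C\Lambda r^{\theta/2}.
\]
It follows that
\[
\Lambda\le\|u^{in}\|_\infty+Cr^{-N/2}+C\Lambda r^{\theta/2},
\]
with $C$ independent of $T$ and $r$. A small fixed $r$ gives a bound for $\Lambda$ independent of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
If $\Tm<\infty$, then \eqref{H} holds by Proposition \ref{ratio}, and $u$ is bounded by Proposition \ref{ubound}. This contradicts Proposition \ref{local}.
\end{proof}

\section{Large time behavior}
We now assume \eqref{A1} and \eqref{A2}. Then $\Tm=\infty$, and by Proposition \ref{ratio} all estimates of Section 4 hold on $[0,\infty)$.

\begin{lemma}\label{final}
The following hold.
\begin{enumerate}
\item[(i)] $V(t)\le Ce^{-ct}$ for $t\ge0$, and $\|\nabla z(t)\|_\infty\le C$ for $t\ge1$.
\item[(ii)] As a function of $(\sigma,x)$, $u$ is uniformly H\"older continuous on $[\sigma(2),\sigma(\infty))\times\bar\Omega$.
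\item[(iii)] $\sigma(\infty)<\infty$ if and only if $I_\phi<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tilde\ell=\log(V_0/\bar v)$. By \eqref{harnack}, $|\tilde\ell-\ell|\le C$, and the derivative $\tilde\ell'=\int_\Omega uv\,\rd x/\bar v$ lies between two positive constants. This gives the decay of $V$. Together with \eqref{A1g}, it also shows that $\sigma(\infty)$ is finite exactly when $\int_0^\infty\gamma(\xi)\,\rd\xi$ is. This proves (iii).

By \eqref{duh}, Lemma \ref{heat}(ii), Proposition \ref{ubound} and \eqref{harnack},
\[
\|\nabla v(t)\|_\infty\le CV(t-1)\le C\min_{\bar\Omega}v(t),\qquad t\ge1 ,
\]
which completes the proof of (i). By \eqref{aLip}, $\nabla a$ is then bounded for $t\ge1$. So $u$ is a bounded solution of the uniformly parabolic equation
\[
\partial_\sigma u=\nabla\cdot(a\nabla u+u\nabla a)
\]
with bounded coefficients and zero conormal flux. The De Giorgi--Nash estimate up to the boundary \cite[Chapter VI]{Li} gives (ii).
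\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
The three bounds are contained in Proposition \ref{ubound}, \eqref{harnack} and Lemma \ref{final}(i).

\emph{The case $I_\phi<\infty$.} Here $\sigma(\infty)<\infty$, so $u(t)$ converges in $C(\bar\Omega)$ by Lemma \ref{final}(ii). By \eqref{wU} and Lemma \ref{dini},
\[
\|\mK u_\infty-\mK u^{in}\|_1\le2\sup_{t\ge0}\bar U(t)\le2X(0)\bigg[\exp\Big(\int_0^{C_3V_0}\frac{\phi^*(s)}s\,\rd s\Big)-1\bigg].
\]
The numbers $X(0)$ and $C_3$ do not depend on $v^{in}$. For fixed $u^{in}$, the right-hand side therefore tends to zero as $V_0\to0$. If $u^{in}$ is nonconstant, then $\mK u^{in}\ne0$. Hence $\mK u_\infty\neq0$ for small $V_0$, which means that $u_\infty$ is nonconstant.

\emph{The case $I_\phi=\infty$.} Here $\beta:=-\alpha\ge0$ and $\sigma(\infty)=\infty$. Set
\[
b=e^{\beta(z-\ell)}\ge1,\qquad u_*=\frac{m\,e^{-\beta z}}{\int_\Omega e^{-\beta z}\,\rd x},\qquad q=u-u_* .
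\]
Then $\bar q=0$, and $bu_*$ does not depend on $x$. Since $z-\ell$ is bounded and $\ell\to\infty$, \eqref{A1g} shows that $\|a-b\|_\infty\to0$ as $t\to\infty$. Thus
\[
\int_\Omega auq\,\rd x=\int_\Omega bq^2\,\rd x+o(1),
\]
and \eqref{seq} gives
\begin{equation}\label{Hm1}
\frac12\frac{\rd}{\rd\sigma}\|\nabla\mK q\|_2^2\le-\|q\|_2^2+o(1)-\frac1{\gamma(\ell)}\int_\Omega\partial_tu_*\,\mK q\,\rd x .
\end{equation}

The last term vanishes if $\beta=0$. If $\beta>0$, then $\gamma(\ell)\to\infty$, and
\[
\partial_tu_*=-\beta u_*\Big(\partial_tz-\frac1m\int_\Omega u_*\partial_tz\,\rd x\Big).
\]
By \eqref{zeq} and Lemma \ref{final}(i), $|\int_\Omega\psi\,\partial_tz\,\rd x|\le C\|\psi\|_{H^1}$ for all $\psi\in H^1(\Omega)$ and $t\ge1$. For such $t$, the function $u_*$ is bounded in $W^{1,\infty}(\Omega)$, and $\mK q$ is bounded in $H^1(\Omega)$. So the last term in \eqref{Hm1} is $o(1)$ in either case.

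Since $\|\nabla\mK q\|_2\le C\|q\|_2$ and $\sigma\to\infty$, we conclude from \eqref{Hm1} that $\|\nabla\mK q\|_2\to0$. The family $\{q(t)\}_{t\ge2}$ is precompact in $C(\bar\Omega)$ by Lemma \ref{final}. Hence $\|q(t)\|_\infty\to0$. If $\beta=0$, then $u_*=m$ and we are done.

If $\beta>0$, consider the locally Lipschitz function $\omega(t)=\max z(t)-\min z(t)$, $t>0$. At a spatial maximum of $z$, equation \eqref{zeq} and the boundary condition give $\partial_tz\le u\le\min u_*+\|q\|_\infty$. At a spatial minimum they give $\partial_tz\ge\max u_*-\|q\|_\infty$. Since $\max u_*\ge m$ and $\min u_*=e^{-\beta\omega}\max u_*$, we obtain
\[
\omega'\le-m\big(1-e^{-\beta\omega}\big)+2\|q\|_\infty\qquad\text{for a.e. }t>0 .
\]
Therefore $\omega(t)\to0$. It follows that $u_*(t)\to m$ uniformly, and so $u(t)\to m$ uniformly.
\end{proof}

\end{document}
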